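\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{Remark}[Proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of the Central Limit Theorem\\ for empirical transportation cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the CLT of del Barrio and Loubes for the quadratic
transportation cost between an empirical measure on $\R^d$ and either a fixed
probability or a second empirical measure. Earlier proofs rest on uniqueness of
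optimal transportation potentials and on a compactness argument for the
empirical potentials. We use neither. Instead we move one sample point along a
segment, in equal steps, and add up an inequality that telescopes. Finite fourth
moments suffice, both for the CLT and for the convergence of variances.
\end{abstract}

\section{Introduction}

The quadratic transportation cost between two probabilities $P$ and $Q$ on
$\R^d$ with finite second moments is
$$\W_2^2(P,Q)=\min_{\pi\in\Pi(P,Q)}\int\|x-y\|^2\,d\pi(x,y),$$
where $\Pi(P,Q)$ is the set of couplings of $P$ and $Q$. Let $P_n$ and $Q_m$ be
the empirical measures of independent i.i.d.\ samples from $P$ and $Q$. Then
$\W_2^2(P_n,Q)$ and $\W_2^2(P_n,Q_m)$ are the natural estimators of this cost.
For $n=m$ the second one is the cost of optimally matching the two samples.

When $P=Q$, the rate at which these quantities vanish depends on the dimension,
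see \cite{AKT,Talagrand,FG}. Limit laws were first found on the real line
\cite{dBGM,dBGU} and on finite spaces \cite{SM}. Del Barrio and Loubes
\cite[Theorem 4.1]{dBL} then proved that, in every dimension,
$$\sqrt n\,\big(\W_2^2(P_n,Q)-E\W_2^2(P_n,Q)\big)\underset{w}{\to}N(0,\sigma^2(P,Q)).$$
They assume that $P$ and $Q$ have moments of order $4+\delta$ and positive
densities in the interior of their convex supports. Their theorem also gives
convergence of the variances and a two-sample version. The limit is degenerate
if $P=Q$; for finer results in that case, on the torus, see \cite{FM,Feng}.

The proof in \cite{dBL} subtracts a linear statistic from the cost and applies
the Efron--Stein inequality to the difference. The resulting bound involves the
potentials (the dual optimizers) of the empirical problem, and most of the work
goes into showing that they converge. This takes a uniqueness theorem, compactness
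of subdifferentials for graphical convergence, and a passage from subdifferentials
back to functions. Del Barrio, Gonz\'alez-Sanz and Loubes \cite{dBGSL} extended
the method to other strictly convex costs and to connected supports. For the
quadratic cost they lowered the moment assumption to order $4$, by a further
argument with weak compactness and Ces\`aro means that does not give convergence of
the variances. Stability of potentials is the basis of that proof, of the account
in the survey \cite{survey}, and of the recent adaptation to Wasserstein
projections in \cite{Ruan}.

Here we prove the whole theorem of \cite{dBL}, under fourth moments, without
introducing the empirical potentials (see Theorem \ref{CLT}). We keep the
Efron--Stein inequality, but look directly at the quantity it asks about: the cost
as a function of one sample point, the others being frozen. Apart from a
quadratic term and a constant factor, this is a convex function $g$, and we must
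show that its increments are close to those of the potential $\varphi$ from $P$
to $Q$. Two lines of convexity give
$$g(z)-g(z-v)\le\varphi(z+v)-\varphi(z)+\Delta(z),$$
where $\Delta\geq0$ is a duality gap. Summed over equally spaced points of a
segment, both differences telescope (Section \ref{S2}). The mean of $\Delta$ at a
sample point is at most half the bias of the empirical cost, and so tends to zero
(Section \ref{S3}). The CLT follows in Section \ref{S4}. From optimal
transportation we need only Kantorovich duality and the consistency of $P_n$ in
the metric $\W_2$. We do not use the existence or the uniqueness of optimal maps.

Several ingredients are borrowed. The Efron--Stein linearization is due to
\cite{dBL}, as are the reuse of an optimal plan after a point has been moved and
the exchangeability argument for fourth moments. That the derivative of the cost
in a sample point is given by a barycenter is well known (see
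\cite[Chapters 7 and 10]{AGS}); Feng and Mordant \cite{FM} combine it with a
Poincar\'e inequality on the torus. The integrated duality gap is a standard tool
for the stability of maps and plans \cite{Gigli,MBNW,Ford}. Adding subgradient
inequalities along a chain goes back to Rockafellar \cite[Section 24]{Rock}, and
gap estimates are summed along a subdivided segment, for another purpose, in
\cite{WX}. Our contribution is to apply these devices to $g$, so that Lemma
\ref{increments} below replaces the stability theory. We deal only with the
quadratic cost, and not with the more general costs of \cite{dBGSL}.

\section{Optimal transportation potentials and their increments.}\label{S2}

For probabilities with finite second moments put
$\C(P,Q)=\max_{\pi\in\Pi(P,Q)}\int x\cdot y\,d\pi(x,y)$, so that
\begin{equation}\label{WC}
\W_2^2(P,Q)=\int\|x\|^2dP(x)+\int\|y\|^2dQ(y)-2\,\C(P,Q).
\end{equation}
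Kantorovich duality \cite[Theorems 1.3 and 2.9]{Villani} states that this maximum
is attained, and that there are $\varphi\in L_1(P)$ and $\psi\in L_1(Q)$, with
values in $(-\infty,\infty]$, such that
\begin{equation}\label{dual}
\varphi(x)+\psi(y)\geq x\cdot y\quad\mbox{for all }x,y,\qquad
\int\varphi\,dP+\int\psi\,dQ=\C(P,Q).
\end{equation}
Any such $\varphi$ is called an \emph{optimal transportation potential} from $P$
to $Q$, and $\psi$ is then one from $Q$ to $P$. The pair of convex conjugates
$(\varphi^{**},\varphi^*)$ satisfies the same inequality and is pointwise no
larger, so it agrees with $(\varphi,\psi)$ almost surely. We may therefore fix a
pair as in (\ref{dual}) in which both functions are convex and lower
semicontinuous.

The regularity assumption of \cite{dBL}, which we impose on $P$ in this section
and the next, is
\begin{equation}\label{regular}
\mbox{the support is convex, and there is a density which is positive in its interior.}
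\end{equation}
Write $A$ for the interior of the support of $P$. The boundary of a convex set is
Lebesgue null, so $P(A)=1$. The convex set $\{\varphi<\infty\}$ has probability
one, hence is dense in $A$, hence contains $A$. We will use the fact that a convex
function is continuous and almost everywhere differentiable on any open set where
it is finite \cite[Theorems 10.1 and 25.5]{Rock}. In particular, $\varphi$ is
continuous on $A$.

Given a convex function $g:\R^d\to\R$, define its \emph{gap} at $z$ by
$$\Delta_g(z)=\varphi(z)+\psi(\nabla g(z))-z\cdot\nabla g(z)\in[0,\infty],$$
with $\Delta_g(z)=\infty$ if $g$ is not differentiable at $z$.

\begin{Lemma}\label{step}
For all $z\in A$ and $v\in\R^d$,
$$g(z)-g(z-v)\le\varphi(z+v)-\varphi(z)+\Delta_g(z).$$
\end{Lemma}

\begin{proof}
We can assume that $\Delta_g(z)<\infty$. Put $b=\nabla g(z)$. Convexity of $g$ and
the inequality in (\ref{dual}), at the point $(z+v,b)$, give
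$$g(z)-g(z-v)\le v\cdot b\le\varphi(z+v)+\psi(b)-z\cdot b
=\varphi(z+v)-\varphi(z)+\Delta_g(z).\qedhere$$
\end{proof}

Summing this inequality shows that a function with a small gap has almost the same
increments as $\varphi$. Random functions are understood to be jointly measurable.

\begin{Lemma}\label{increments}
Let $X,X'$ be independent with law $P$, and let $g_n:\R^d\to\R$ be random convex
functions, independent of $(X,X')$, such that $\Delta_{g_n}(X)\to0$ in
probability. Set
$$H_n=\big(g_n(X)-g_n(X')\big)-\big(\varphi(X)-\varphi(X')\big).$$
\begin{itemize}
\item[(a)] $H_n\to0$ in probability.
\item[(b)] If also $E\|X\|^4<\infty$ and $K:=\sup_nE\|\nabla g_n(X)\|^4<\infty$,
then $\varphi\in L_2(P)$ and $EH_n^2\to0$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Fix $k\geq1$ and put $v=(X-X')/k$ and $Z_j=X'+jv$. Almost surely
$Z_0,\ldots,Z_k\in A$. Apply Lemma \ref{step} at $z=Z_1,\ldots,Z_k$ and add:
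$$g_n(X)-g_n(X')\le\varphi(X+v)-\varphi(X'+v)+\sum_{j=1}^k\Delta_{g_n}(Z_j).$$
In other words,
\begin{equation}\label{chain}
H_n\le\varepsilon_k+\sum_{j=1}^k\Delta_{g_n}(Z_j),\qquad
\varepsilon_k=\varphi(X+v)-\varphi(X)-\varphi(X'+v)+\varphi(X').
\end{equation}
The variable $\varepsilon_k$ may be $+\infty$, but it does not depend on $n$, and
$\varepsilon_k\to0$ a.s.\ as $k\to\infty$ because $\varphi$ is continuous on the
open set $A$.

Each $Z_j=(1-\frac jk)X'+\frac jkX$ has a Lebesgue density and lies in $A$. By
(\ref{regular}) its law has a density $\rho_j$ with respect to $P$. Since $Z_j$ is
independent of $g_n$, for $\eta,L>0$ we have
$$\Pr(\Delta_{g_n}(Z_j)>\eta)=\int\Pr(\Delta_{g_n}(z)>\eta)\rho_j(z)\,dP(z)
\le L\Pr(\Delta_{g_n}(X)>\eta)+\int_{\rho_j>L}\rho_j\,dP.$$
Letting $n\to\infty$ and then $L\to\infty$, we see that the sum in (\ref{chain})
tends to $0$ in probability for fixed $k$. Hence
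$\limsup_n\Pr(H_n>2\eta)\le\Pr(\varepsilon_k>\eta)$, and the right side vanishes as
$k\to\infty$. Exchanging $X$ and $X'$ shows that $-H_n$ has the same law as $H_n$.
This proves (a).

(b) By convexity, $G_n=g_n(X)-g_n(X')$ satisfies
$$|G_n|\le\|X-X'\|\max\big(\|\nabla g_n(X)\|,\|\nabla g_n(X')\|\big)\quad\mbox{a.s.}$$
Schwarz's inequality then gives, for every event $D$,
$$E(G_n^2I_D)\le(2K)^{1/2}\big(E(\|X-X'\|^4I_D)\big)^{1/2}.$$
The right side is finite, does not depend on $n$, and tends to $0$ with $\Pr(D)$.
Thus $\{G_n^2\}$ is uniformly integrable. By (a), $\varphi(X)-\varphi(X')$ is then
square integrable and is the limit of $G_n$ in $L_2$. Fubini's theorem gives
$\varphi\in L_2(P)$.
\end{proof}

\section{Variance of the linearization error.}\label{S3}

From now on $P$ and $Q$ have finite fourth moments. The variables
$X_1',X_1,X_2,\ldots$ have law $P$, the variables $Y_1,Y_2,\ldots$ have law $Q$,
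and all are independent. We write $P_n$ and $Q_m$ for the empirical measures on
$X_1,\ldots,X_n$ and $Y_1,\ldots,Y_m$. To treat one and two samples together we
allow $m=\infty$, with $Q_\infty=Q$. Limits are taken along any sequence of pairs
$(n,m)$ with $\min(n,m)\to\infty$.

We will apply Lemma \ref{increments} to the function $g_{n,m}$ defined by
$$F(x_1,\ldots,x_n)=n\,\C\Big(\frac1n\sum_{i=1}^n\delta_{x_i},Q_m\Big),\qquad
g_{n,m}(x)=F(x,X_2,\ldots,X_n).$$
It is continuous in $x$ and in the sample points, and independent of
$(X_1,X_1')$.

\begin{Lemma}\label{gap}
The function $g_{n,m}$ is finite and convex,
$E\|\nabla g_{n,m}(X_1)\|^4\le\int\|y\|^4dQ(y)$, and
$$E\Delta_{g_{n,m}}(X_1)\le\C(P,Q)-E\,\C(P_n,Q_m)\to0.$$
\end{Lemma}

\begin{proof}
The couplings of $\frac1n\sum_i\delta_{x_i}$ and $Q_m$ are the measures
$\frac1n\sum_i\delta_{x_i}\otimes\nu_i$, where $\nu_1,\ldots,\nu_n$ are
probabilities with $\frac1n\sum_i\nu_i=Q_m$. Therefore
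$$F(x_1,\ldots,x_n)=\max_{\nu_1,\ldots,\nu_n}\ \sum_{i=1}^nx_i\cdot b_i,\qquad
b_i=\int y\,d\nu_i(y),$$
and the set over which we maximize does not depend on the $x_i$. So $F$ is finite,
convex and symmetric, and any maximizing $(b_1,\ldots,b_n)$ is a subgradient of
$F$ at $(x_1,\ldots,x_n)$.

The vector $(X_1,\ldots,X_n)$ has a density and is independent of $Q_m$, so $F$ is
a.s.\ differentiable at that point. Call the gradient $(B_1,\ldots,B_n)$. Then
$B_1=\nabla g_{n,m}(X_1)$, the pairs $(X_i,B_i)$ have a common law, and $B_i$ is
the mean of $\nu_i$ for any maximizer. Using Jensen's inequality for
$\theta=\|\cdot\|^4$ and for $\theta=\psi$, we get
$$\frac1n\sum_{i=1}^nX_i\cdot B_i=\C(P_n,Q_m),\qquad
\frac1n\sum_{i=1}^n\theta(B_i)\le\int\theta\,dQ_m.$$
Take expectations. The case $\theta=\|\cdot\|^4$ is the moment bound. It shows
that $X_1\cdot B_1$ is integrable and, since $\psi$ has an affine minorant, that
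$E\psi(B_1)$ is well defined. The case $\theta=\psi$ and (\ref{dual}) now give
$$E\big(\varphi(X_1)+\psi(B_1)-X_1\cdot B_1\big)
\le\int\varphi\,dP+\int\psi\,dQ-E\,\C(P_n,Q_m)=\C(P,Q)-E\,\C(P_n,Q_m).$$

Almost surely, empirical measures converge weakly and their second moments
converge. This is equivalent to convergence in the metric $\W_2$
\cite[Theorem 7.12]{Villani}. By the triangle inequality and (\ref{WC}),
$\C(P_n,Q_m)\to\C(P,Q)$ a.s. The means converge too, because
$2|\C(P_n,Q_m)|\le\int\|x\|^2dP_n+\int\|y\|^2dQ_m$ is bounded in $L_2$.
\end{proof}

We recall the Efron--Stein inequality \cite[Theorem 3.1]{BLM}. If $Z$ is a square
integrable function of finitely many independent variables, and $Z^{(i)}$ is
obtained by replacing the $i$-th of them with an independent copy, then
$\Var(Z)\le\frac12\sum_iE(Z-Z^{(i)})^2$. We apply it to
$$R_{n,m}=\W_2^2(P_n,Q_m)-\int\big(\|x\|^2-2\varphi(x)\big)dP_n(x)
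-\int\big(\|y\|^2-2\psi(y)\big)dQ_m(y).$$

\begin{Theorem}\label{linear}
If $P$ satisfies (\ref{regular}), then $\varphi\in L_2(P)$ and
$n\Var(R_{n,\infty})\to0$. If $Q$ satisfies (\ref{regular}) as well, then
$\psi\in L_2(Q)$ and $\frac{nm}{n+m}\Var(R_{n,m})\to0$ as $n,m\to\infty$.
\end{Theorem}

\begin{proof}
By (\ref{WC}),
$R_{n,m}=2\big(\int\varphi\,dP_n+\int\psi\,dQ_m-\C(P_n,Q_m)\big)$. Replacing $X_1$
with $X_1'$ therefore changes $R_{n,m}$ by exactly $\frac2nH_{n,m}$, where
$$H_{n,m}=\big(g_{n,m}(X_1)-g_{n,m}(X_1')\big)-\big(\varphi(X_1)-\varphi(X_1')\big).$$
Lemmas \ref{gap} and \ref{increments} show that $\varphi\in L_2(P)$ and
$EH_{n,m}^2\to0$. Since $R_{n,m}$ is symmetric in the $X_i$, the Efron--Stein
inequality gives $n\Var(R_{n,\infty})\le2EH_{n,\infty}^2\to0$.

If $Q$ also satisfies (\ref{regular}), we can exchange the roles of the two
samples. Then $\psi\in L_2(Q)$, and resampling $Y_1$ changes $R_{n,m}$ by
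$\frac2m\tilde H_{n,m}$, with $E\tilde H_{n,m}^2\to0$. Hence
$$\frac{nm}{n+m}\Var(R_{n,m})
\le\frac{nm}{n+m}\Big(\frac2nEH_{n,m}^2+\frac2mE\tilde H_{n,m}^2\Big)\to0.\qedhere$$
\end{proof}

\section{CLTs for the one- and two-sample cost}\label{S4}

The next result contains Theorem 4.1 of \cite{dBL}, where moments of order
$4+\delta$ are assumed, both laws satisfy (\ref{regular}) and $0<\lambda<1$.

\begin{Theorem}[Central Limit Theorem for the quadratic cost]\label{CLT}
Let $P$ and $Q$ be probabilities on $\R^d$ with finite fourth moments, and let $P$
satisfy (\ref{regular}). For an optimal transportation potential $\varphi$ from
$P$ to $Q$, set
$$\sigma^2(P,Q)=\int\big(\|x\|^2-2\varphi(x)\big)^2dP(x)
-\Big(\int\big(\|x\|^2-2\varphi(x)\big)dP(x)\Big)^2.$$
This quantity is finite and does not depend on the choice of $\varphi$. As
$n\to\infty$,
$$n\Var\big(\W_2^2(P_n,Q)\big)\to\sigma^2(P,Q),\qquad
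\sqrt n\,\big(\W_2^2(P_n,Q)-E\W_2^2(P_n,Q)\big)\underset w\to N(0,\sigma^2(P,Q)).$$
Suppose that $Q$ also satisfies (\ref{regular}) and that $n,m\to\infty$ with
$\frac n{n+m}\to\lambda\in[0,1]$. Then, with
$\tau^2=(1-\lambda)\sigma^2(P,Q)+\lambda\sigma^2(Q,P)$,
$$\tfrac{nm}{n+m}\Var\big(\W_2^2(P_n,Q_m)\big)\to\tau^2,\qquad
\sqrt{\tfrac{nm}{n+m}}\,\big(\W_2^2(P_n,Q_m)-E\W_2^2(P_n,Q_m)\big)
\underset w\to N(0,\tau^2).$$
\end{Theorem}

\begin{proof}
Let $S_n$ be the centered and normalized sum
$n^{-1/2}\sum_{i\le n}(\xi_i-E\xi_i)$ of the i.i.d.\ variables
$\xi_i=\|X_i\|^2-2\varphi(X_i)$. By Theorem \ref{linear} its variance
$\sigma^2(P,Q)$ is finite, and
$$\sqrt n\,\big(\W_2^2(P_n,Q)-E\W_2^2(P_n,Q)\big)-S_n
=\sqrt n\,(R_{n,\infty}-ER_{n,\infty})\to0\quad\mbox{in }L_2.$$
The classical CLT and Slutsky's lemma give the limit law. The triangle inequality
in $L_2$ gives the limit of the variances, which also shows that $\sigma^2(P,Q)$
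is the same for every $\varphi$.

For two samples, define $T_m$ in the same way from the variables
$\|Y_j\|^2-2\psi(Y_j)$. It is independent of $S_n$ and has variance
$\sigma^2(Q,P)$. By Theorem \ref{linear},
$$\sqrt{\tfrac{nm}{n+m}}\,\big(\W_2^2(P_n,Q_m)-E\W_2^2(P_n,Q_m)\big)
-\sqrt{\tfrac m{n+m}}\,S_n-\sqrt{\tfrac n{n+m}}\,T_m\to0\quad\mbox{in }L_2,$$
and we conclude as before.
\end{proof}

The proof is now complete. We close by showing that it also covers the supports
allowed in \cite{dBGSL}.

\begin{Remark}
Theorem \ref{CLT} remains true if (\ref{regular}) is weakened as follows: the law
has a density, and the interior $A$ of its support is connected and has
probability one. The function $\varphi$ is still finite and continuous on $A$, and
only Lemma \ref{increments}(a) needs a different argument.

It is enough to prove that statement along some subsequence of any given
subsequence. Since $\int E\min(1,\Delta_{g_n}(z))\,dP(z)\to0$, we may then assume
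that $\Delta_{g_n}(z)\to0$ in probability for each $z$ in a set $S\subset A$ with
$P(S)=1$. This set is dense in $A$. Let $x,x'\in S$ be the ends of a segment
contained in $A$. For any points $x'=z_0,z_1,\ldots,z_k=x$ in $S$, Lemma
\ref{step} gives
$$g_n(x)-g_n(x')\le\sum_{j=1}^k\big(\varphi(2z_j-z_{j-1})-\varphi(z_j)\big)
+\sum_{j=1}^k\Delta_{g_n}(z_j).$$
For large $k$, the first sum is a continuous function of $(z_1,\ldots,z_{k-1})$
near the equally spaced chain, where it equals $\varphi(x+v)-\varphi(x'+v)$ with
$v=(x-x')/k$. So we can choose a chain in $S$ that brings it as close as we wish
to $\varphi(x)-\varphi(x')$. The second sum tends to $0$ in probability. The same
holds with $x$ and $x'$ exchanged, and therefore
$$g_n(x)-g_n(x')\to\varphi(x)-\varphi(x')\quad\mbox{in probability.}$$
Any two points of $S$ are joined by a polygonal path in $A$ with vertices in $S$,
so this convergence holds for all $x,x'\in S$. Integrating with respect to
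$P\otimes P$ gives $H_n\to0$ in probability.
\end{Remark}

\end{document}
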